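\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\N}{\mathsf N}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\hess}{\mathrm D^2}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
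\DeclareMathOperator{\Cov}{Cov}

\title{Global Convergence of Consensus Based Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behavior of mean-field consensus based sampling. For every log-concave target, in every dimension and for all values of the parameters, we prove that there is exactly one non-degenerate steady state. It attracts every non-degenerate sub-Gaussian initial law, at an exponential rate that depends on neither the target nor the dimension. Our bound on this rate has the optimal order for both small and large inverse temperature $\beta$. No tail condition is needed for convergence if the scheme is memoryless, or if the potential has quadratic growth and a Hessian bounded from above. Under the last two conditions, convexity can be dropped when $\beta$ is large. For Gaussian initial laws we give a fully explicit bound. Finally, we show in any dimension that the steady state lies within $\mathcal O(1/\beta)$ of the Laplace approximation. The proofs rest on the decay of a R\'enyi divergence and on a variance inequality for quadratic polynomials.
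\end{abstract}

{\bf Keywords.} consensus based sampling, mean-field dynamics, log-concave measures, R\'enyi divergence

\section{Introduction}

\subsection{Background}

The posterior of a Bayesian inverse problem has a density proportional to $\e^{-f}$, and the potential $f\colon\R^d\to\R$ can often be evaluated but not differentiated. Consensus based sampling (CBS) was introduced for this situation by Carrillo, Hoffmann, Stuart and Vaes~\cite{CHSV}. It moves an ensemble towards its weighted mean and adds noise shaped by its weighted covariance, with weights $\e^{-\beta f}$. A second parameter $\alpha\in[0,1]$ sets how much a particle remembers of its position, and $\alpha=1$ stands for continuous time. The steady states of the mean-field dynamics are Gaussian. One would like to know whether a non-degenerate steady state is unique, whether and how fast it is reached, and how it relates to the target.

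These questions are settled in~\cite{CHSV} when both the target and the initial law are Gaussian. For other targets, the main result is \cite[Theorem~3.10]{CHSV}. It assumes that $d=1$, that $f$ is smooth and strongly convex with minimizer $\theta_*$, and that the initial law is a Gaussian whose mean and variance lie in a ball of radius $R<1/f''(\theta_*)$ around those of the Laplace approximation $\N(\theta_*,1/f''(\theta_*))$. For $\beta$ above a threshold depending on $f$ and $R$, it gives a steady state that is unique in this ball and lies within $k/\beta$ of its center. It also gives convergence at rate $\alpha+(1-\alpha^2)k/\beta$, where $k=k(f,R)$. For $d>1$, only the existence of a steady state for large $\beta$ is proved \cite[Theorem~3.9]{CHSV}.

\subsection{Literature Review}

CBS descends from consensus based optimization~\cite{PTTM}, whose global convergence is analyzed in~\cite{CCTT,FKR}. Later work on CBS has established well-posedness and the mean-field limit on finite time intervals~\cite{GHV,KWZ}, and has proposed localized variants for multimodal targets~\cite{BRW,BBPNS}. We know of no improvement of the long-time results of~\cite{CHSV} for non-Gaussian targets.

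We will see that, for $\alpha=0$ and after rescaling the covariance, CBS is the moment-matching iteration used to minimize R\'enyi divergences in variational inference~\cite{Minka,DDR,GCE}. The monotonicity of that iteration is known~\cite{DDR,GCE}, and our Jensen argument extends the one used for it. Guilmeau, Chouzenoux and Elvira~\cite{GCE} prove that limit points are stationary. They obtain geometric rates when the target lies in the approximating family, or when the divergence is the inclusive Kullback--Leibler divergence. They also point out that the objective can fail to be convex for a log-concave target.

Our replacement for convexity comes from convex geometry. Cordero-Erausquin, Fradelizi and Maurey~\cite{CFM} proved the Gaussian (B)-theorem by an $L^2$ method. Their theorem underlies Bobkov's maximal Gaussian measure position of a symmetric convex body, whose uniqueness is shown in~\cite{HLRV}. Paouris and Pathak~\cite{PP} recently treated non-symmetric bodies by maximizing over translations. The variational problem below is a functional relative of theirs. We use the method of~\cite{CFM}, and make it quantitative with Klartag's improved Lichnerowicz inequality~\cite{Klartag} and an idea from its proof. For large $\beta$ we also use Letwin's variance bound for quadratic forms~\cite{Letwin}, which extends a result of Chen and Klartag~\cite{CK}.

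\subsection{Our Contributions}

All results hold in any dimension and for every $\alpha\in[0,1]$.
\begin{itemize}
\item For any log-concave target and any $\beta>0$, the non-degenerate steady state is unique and attracts globally, at a rate depending only on $\alpha$ and $\beta$ (Theorem~\ref{thm:main}). The potential need not be smooth, strongly convex or finite, and the initial law need not be Gaussian.
\item The bound on the rate has the optimal order as $\beta\to0$ and as $\beta\to\infty$ (Proposition~\ref{prop:sharp}).
\item For Gaussian initial laws, there is a non-asymptotic bound with numerical constants (Theorem~\ref{thm:explicit}).
\item For large $\beta$, global convergence holds for a class of non-convex potentials that includes the Rastrigin function (Theorem~\ref{thm:nonconvex}).
\item The steady state is within $\mathcal O(1/\beta)$ of the Laplace approximation, and we identify the leading error in the mean (Theorem~\ref{thm:laplace}).
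\end{itemize}
One case remains open. When $\alpha>0$ and $f$ is a general convex function, our proof needs a sub-Gaussian initial law, and we do not know whether this can be removed. We do not consider finite ensembles or the optimization mode of CBS.

Section~\ref{sec:method} recalls the method and gives its variational formulation. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{Presentation of the Method}\label{sec:method}

Fix $\beta>0$, and set $\lambda=(1+\beta)^{-1}$ and $w=\e^{-\beta f}$. Throughout, $\inf f=0$, the function $w$ is positive on a set of positive Lebesgue measure, and
\begin{equation}\label{eq:decay}
w(\theta)\le K\e^{-c|\theta|}
\end{equation}
for some $K,c>0$. For a probability measure $\rho$ with $\int w\,\dd\rho>0$, let $L_\beta\rho=w\rho/\int w\,\dd\rho$. By~\eqref{eq:decay}, all moments of $L_\beta\rho$ are finite. For $\alpha\in[0,1)$, the mean-field CBS iteration is
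\begin{equation}\label{eq:cbs}
\theta_{n+1}=\alpha\theta_n+(1-\alpha)M_n+\sqrt{(1-\alpha^2)\lambda^{-1}S_n}\,\chi_n .
\end{equation}
Here the $\chi_n$ are independent standard Gaussian vectors, $\rho_n$ is the law of $\theta_n$, and $M_n$ and $S_n$ are the mean and covariance of $L_\beta\rho_n$. The case $\alpha=1$ refers to the equation
\begin{equation}\label{eq:cbsc}
\dd\theta_t=-(\theta_t-M_t)\,\dd t+\sqrt{2\lambda^{-1}S_t}\,\dd W_t .
\end{equation}
Like~\cite{CHSV}, we do not address the well-posedness of~\eqref{eq:cbsc}; see~\cite{GHV}. Our statements apply to every solution for which $(M_t,S_t)$ is continuous on $[0,\infty)$.

We call $\rho$ \emph{non-degenerate} if $\int w\,\dd\rho>0$ and $L_\beta\rho$ has positive definite covariance. For finite $f$, this says that $\rho$ is not concentrated on an affine hyperplane. The condition is then necessary for convergence to a non-degenerate law, because the dynamics never leaves such a hyperplane.

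\subsection{Notation}

We write $|v|_C^2=v^\T C^{-1}v$, and $g(\cdot\,;m,C)$ for the density of $\N(m,C)$. The operator and Frobenius norms are $\|\cdot\|$ and $\fro{\cdot}$. Let $\mathcal S^d_{++}$ be the set of positive definite matrices and $\cX=\R^d\times\mathcal S_{++}^d$. For a pair $h=(b,A)$ of a vector and a symmetric matrix, we set
\[
q_h(z)=b\cdot z+\tfrac12z^\T Az,\qquad \|h\|^2=|b|^2+\tfrac12\fro{A}^2,
\]
and we denote the associated inner product by $\langle\cdot,\cdot\rangle$. Thus $\|h\|^2$ is the variance of $q_h$ under $\N(0,I)$. We also define
\[
\tau=\begin{cases}1-\alpha^2,&\alpha<1,\\ 2,&\alpha=1,\end{cases}
\qquad
\Lambda(b,A)=\begin{cases}((1-\alpha)b,\tau A),&\alpha<1,\\ (b,\tau A),&\alpha=1.\end{cases}
\]
Unless stated otherwise, $K$ and $c$ are positive constants that do not depend on time and may change from line to line.

\subsection{Key Properties of the Dynamics}

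Given the weighted moments, \eqref{eq:cbs} is linear in $\theta_n$. Therefore
\begin{equation}\label{eq:rep}
\theta_n=y_n+\xi_n,\qquad y_n=a_n+\alpha^n\theta_0,\qquad \xi_n\sim\N(0,G_n)\ \text{independent of }\theta_0,
\end{equation}
where $x_n=(a_n,G_n)$ starts from $(0,0)$ and solves
\begin{equation}\label{eq:aG}
x_{n+1}=x_n+\Lambda\bigl((M_n,\lambda^{-1}S_n)-x_n\bigr).
\end{equation}
The same holds for~\eqref{eq:cbsc}, with $\e^{-t}$ in place of $\alpha^n$ and $\dot x_t$ in place of $x_{n+1}-x_n$. If $\rho_0$ is non-degenerate, then $G\succ0$ at all positive times.

For $x=(m,C)\in\cX$, let $\Phi(x)=(M,\lambda^{-1}S)$, where $M$ and $S$ are the mean and covariance of $L_\beta\N(m,C)$. The map $\Phi\colon\cX\to\cX$ is smooth. A Gaussian law stays Gaussian, and its moments solve
\begin{equation}\label{eq:gauss}
x_{n+1}=x_n+\Lambda(\Phi(x_n)-x_n),\qquad\text{respectively}\qquad \dot x=\Lambda(\Phi(x)-x).
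\end{equation}
By~\eqref{eq:rep}, the non-degenerate steady states are exactly the laws $\N(m,C)$ with $\Phi(m,C)=(m,C)$. These facts, and the affine invariance of the dynamics, are essentially contained in~\cite[Section~2]{CHSV}.

\subsection{A Variational Formulation}

Define on $\cX$
\begin{equation}\label{eq:F}
F(m,C)=\log\int w(\theta)g(\theta;m,C)\,\dd\theta+\frac{1-\lambda}{2}\log\det C,\qquad
\cR=\frac{F_*-F}{\lambda},
\end{equation}
where $F_*=\sup F$, which is finite by Lemma~\ref{lem:coercive}. Write $\pi_s\propto\e^{-sf}$ for the tempered targets. Up to an additive constant,
\[
F(m,C)=\log\int\pi_{1+\beta}(\theta)^{1-\lambda}g(\theta;m,\lambda C)^\lambda\,\dd\theta .
\]
Hence $\cR(m,C)$ is the R\'enyi divergence of order $1-\lambda$ of $\pi_{1+\beta}$ from $\N(m,\lambda C)$, minus its infimum over $\cX$.

For $x=(m,C)$ and $\theta\sim L_\beta\N(m,C)$ with mean $M$ and covariance $S$, set
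\begin{equation}\label{eq:res}
b=(\lambda C)^{-1/2}(M-m),\quad B=(\lambda C)^{-1/2}S(\lambda C)^{-1/2}-I,\quad z=(\lambda C)^{-1/2}(\theta-M).
\end{equation}
The vector $z$ is centered and has covariance $I+B$. The \emph{residual} $\eps(x)=\|(b,B)\|$ vanishes exactly at the fixed points of $\Phi$. Let $\cK=\cK(x)$ be the positive semidefinite operator defined by
\[
\langle\cK h,k\rangle=\Cov\bigl(q_h(z),q_k(z)\bigr),\qquad\text{that is,}\qquad
\cK h=\bigl(\Cov(z,q_h(z)),\Cov(zz^\T,q_h(z))\bigr).
\]
The quantities $\cR$, $\eps$ and $\|\cK\|$ are invariant under affine changes of variable, so we may compute at $x=(0,I)$. A variation $(\dot m,\dot C)=(\sqrt\lambda\,b',A)$ then changes $\log g(\theta;m,C)$ by $\lambda q_{(b'+Ab,A)}(z)$ plus a constant. Differentiating under the integral gives
\begin{equation}\label{eq:deriv}
\dot F=\lambda\bigl\langle(b,B+bb^\T),(b',A)\bigr\rangle,\qquad
\bigl(\lambda^{-1/2}\dot M,\lambda^{-1}\dot S\bigr)=\lambda\cK(b'+Ab,A).
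\end{equation}
In particular, the critical points of $F$ are the fixed points of $\Phi$. At such a point, the derivative of $\Phi$ in the coordinates $(\lambda^{-1/2}m,C)$ is $\lambda\cK$.

\section{Convergence Beyond the Gaussian Setting}\label{sec:results}

We use two assumptions, each of which implies~\eqref{eq:decay}.

\begin{assumption}[Log-concave target]\label{ass:convex}
The function $f\colon\R^d\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, and $0<\int\e^{-f}<\infty$.
\end{assumption}

\begin{assumption}[Quadratic bounds]\label{ass:quad}
The function $f$ is in $C^2(\R^d)$, and there are $\theta_*\in\R^d$ and $\ell,u>0$ such that $\hess f(\theta)\preccurlyeq uI$ and $f(\theta)\ge f(\theta_*)+\frac\ell2|\theta-\theta_*|^2$ for all $\theta$.
\end{assumption}

Both hold under the two-sided Hessian bounds of \cite[Assumptions~1 and~2]{CHSV}. Assumption~\ref{ass:quad} allows non-convex $f$. Table~\ref{tab:rates} compares the rates.

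\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
& \cite[Theorem 3.10]{CHSV} & Theorem~\ref{thm:main}\\ \hline
Setting & $d=1$, $\beta$ large, local & any $d$, any $\beta$, global\\ \hline
$\alpha\in[0,1)$ & $(\alpha+(1-\alpha^2)k/\beta)^n$ & $(\alpha+(1-\alpha)\kappa)^n$\\ \hline
$\alpha=1$ & $\e^{-(1-2k/\beta)t}$ & $\e^{-(1-\kappa)t}$\\ \hline
\end{tabular}
\caption{Convergence rates for non-Gaussian targets. The constant $k$ depends on $f$ and on the neighborhood considered, whereas $\kappa<\min\{1,5/\beta\}$ depends only on $\beta$. The estimate of~\cite{CHSV} is a contraction estimate with prefactor one; ours has a prefactor depending on the data.}
\label{tab:rates}
\end{table}

\subsection{Preliminary Bounds}

The first lemma shows that $\cR$ is a Lyapunov function for every $\alpha$. It does not use convexity.

\begin{lemma}[Dissipation]\label{lem:diss}
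Along~\eqref{eq:gauss},
\[
\cR(x_n)-\cR(x_{n+1})\ge\tfrac{2\tau}9\min\{\eps(x_n)^2,\tfrac18\},\qquad\text{respectively}\qquad
-\tfrac{\dd}{\dd t}\cR(x)\ge\tfrac{2\tau}9\min\{\eps(x)^2,\tfrac18\}.
\]
\end{lemma}

The second lemma controls $\cK$. A random vector is \emph{$\gamma$-uniformly log-concave} if it has a density $\e^{-V}$ with $V-\frac\gamma2|\cdot|^2$ convex. It is \emph{isotropic} if it is centered with covariance $I$.

\begin{lemma}[Variance of quadratic polynomials]\label{lem:var}
Let $h=(b,A)$.
\begin{enumerate}
\item[(i)] If $z$ is centered and $\gamma$-uniformly log-concave with $\gamma\in(0,1]$, and $\Cov z\preccurlyeq I$, then
\[
\gamma\Var q_h(z)\le(2\sqrt\gamma-\gamma)\|h\|^2.
\]
\item[(ii)] If $z$ is isotropic and log-concave, then $\Var q_h(z)\le5\|h\|^2$.
\end{enumerate}
\end{lemma}

\subsection{Log-Concave Targets}

We call $\rho_0$ \emph{sub-Gaussian} if $\int\e^{c|\theta|^2}\dd\rho_0<\infty$ for some $c>0$.

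\begin{theorem}[Global convergence]\label{thm:main}
Suppose that Assumption~\ref{ass:convex} holds. Let $\beta>0$ and $\alpha\in[0,1]$, and set
\[
\kappa=\min\bigl\{1-(1-\sqrt\lambda)^2,\ 5\lambda\bigr\}<1.
\]
\begin{itemize}
\item \textbf{Steady state.} There is exactly one non-degenerate steady state $\rho_\infty=\N(m_\infty,C_\infty)$. It does not depend on $\alpha$. The pair $(m_\infty,C_\infty)$ maximizes $F$ and is its only critical point.
\item \textbf{Convergence.} Let $\rho_0$ be non-degenerate. If $\alpha>0$, suppose in addition that $\rho_0$ is sub-Gaussian or that Assumption~\ref{ass:quad} holds. Then the solution converges to $\rho_\infty$ in total variation.
\item \textbf{Rate.} If moreover $\alpha=0$ or $\rho_0$ has a finite first moment, then there is $K=K(f,\rho_0,\alpha,\beta)$ such that
\[
\TV(\rho_n,\rho_\infty)\le K\bigl(\alpha+(1-\alpha)\kappa\bigr)^n\quad(\alpha<1),\qquad
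\TV(\rho_t,\rho_\infty)\le K\e^{-(1-\kappa)t}\quad(\alpha=1).
\]
The same bounds hold in the Wasserstein distance $W_2$ if $\rho_0$ has a finite second moment.
\end{itemize}
\end{theorem}

The proof gives these bounds with $\kappa$ replaced by $\kappa_f:=\lambda\|\cK(m_\infty,C_\infty)\|\le\kappa$. This is the spectral radius of the derivative of $\Phi$ at the steady state, and so the exact rate of the linearized scheme for $\alpha=0$. The next result shows that the order of $\kappa$ cannot be improved at either end of the range of $\beta$.

\begin{proposition}[Sharpness]\label{prop:sharp}
Under Assumption~\ref{ass:convex}, $\lambda\le\kappa_f\le5\lambda$. If $\kappa^*$ denotes the supremum of $\kappa_f$ over all dimensions and all such $f$, then for $\beta\le1$
\[
(1-\sqrt\lambda)^2\le1-\kappa^*\le\frac\pi2\,\frac{\beta^2}{1+\beta}.
\]
Both sides are of order $\beta^2$ as $\beta\to0$.
\end{proposition}

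For Gaussian initial laws the prefactor can be made explicit, at the cost of a smaller rate. The target and the dimension then enter only through the initial value of $\cR$.

\begin{theorem}[Non-asymptotic bound]\label{thm:explicit}
Suppose that Assumption~\ref{ass:convex} holds, let $\delta=(1-\sqrt\lambda)^2$, and let $\rho_0=\N(m_0,C_0)$ with $C_0\succ0$. For $\alpha<1$, the values $\cR_n$ of $\cR$ along~\eqref{eq:gauss} satisfy
\begin{equation}\label{eq:PL}
\cR_{n+1}-\cR_n\le-\frac{\tau\delta}9\min\Bigl\{\cR_n,\frac\delta{120}\Bigr\}.
\end{equation}
Moreover, with $n_0=\lceil1080\,\cR_0/(\tau\delta^2)\rceil$,
\[
\TV(\rho_n,\rho_\infty)\le\frac3{\sqrt\delta}\exp\Bigl(-\frac{\tau\delta}{18}(n-n_0)\Bigr)\qquad\text{for all } n\ge n_0.
\]
For $\alpha=1$ the same holds with $t$ in place of $n$, and with $\dd\cR/\dd t$ on the left of~\eqref{eq:PL}.
\end{theorem}

\begin{remark}
A waiting time proportional to $\cR_0$ cannot be avoided. Take $d=1$, $f(\theta)=\theta^2/2$ and $m_0=0$, and let $C_0\to0$. Then $\cR_0\sim\frac\beta2\log(1/C_0)$, while $C_{n+1}\le(1+\beta)C_n$.
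\end{remark}

\subsection{Non-Convex Potentials and the Laplace Approximation}

\begin{theorem}[Non-convex potentials]\label{thm:nonconvex}
Suppose that Assumption~\ref{ass:quad} holds. There is $\underline\beta=\underline\beta(f)>1$ such that, for all $\beta\ge\underline\beta$, all $\alpha\in[0,1]$ and all non-degenerate $\rho_0$, the conclusions of Theorem~\ref{thm:main} hold with $\kappa=2\lambda$.
\end{theorem}

Note that $\underline\beta$ does not depend on the initial law. Our last result locates the steady state. Let $\bar m_\beta$ and $\bar\Sigma_\beta$ be the mean and covariance of $\pi_\beta$.

\begin{theorem}[Location of the steady state]\label{thm:laplace}\leavevmode
\begin{enumerate}
\item[(i)] There is a universal constant $K_0$ such that, if Assumption~\ref{ass:convex} holds and $1+\beta\ge K_0\sqrt d$, then with $\Sigma=\lambda C_\infty$,
\[
|\bar m_\beta-m_\infty|_\Sigma+\fro{\Sigma^{-1/2}\bar\Sigma_\beta\Sigma^{-1/2}-I}\le\frac{K_0\sqrt d}{1+\beta}.
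\]
\item[(ii)] Suppose that Assumption~\ref{ass:convex} or Assumption~\ref{ass:quad} holds, that $f$ is $C^4$ near a global minimizer $\theta_*$, and that $H=\hess f(\theta_*)\succ0$. Then, as $\beta\to\infty$,
\[
m_\infty=\theta_*-\frac1{2\beta}H^{-1}\nabla\bigl[\tr(H^{-1}\hess f)\bigr](\theta_*)+\mathcal O(\beta^{-3/2}),\qquad
C_\infty=H^{-1}+\mathcal O(\beta^{-1}).
\]
\end{enumerate}
\end{theorem}

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Proof of the Preliminary Bounds}

\begin{lemma}[Coercivity]\label{lem:coercive}
If $\sigma_1^2,\dots,\sigma_d^2$ are the eigenvalues of $C$, then
\begin{equation}\label{eq:coercive}
F(m,C)\le K-\lambda(1-\lambda)\sum_{i=1}^d|\log\sigma_i|.
\end{equation}
The superlevel sets of $F$ are compact subsets of $\cX$.
\end{lemma}

\begin{proof}
In an eigenbasis of $C$, \eqref{eq:decay} gives $w\le K\prod_i\e^{-c|\theta_i|}$. Hence $\int wg\le K\prod_i\min\{1,\sigma_i^{-1}\}$, and $\e^F\le K\prod_i\min\{\sigma_i^{1-\lambda},\sigma_i^{-\lambda}\}$. This implies~\eqref{eq:coercive}. Finally, $\int wg\to0$ as $|m|\to\infty$, uniformly for $C$ in compact subsets of $\mathcal S^d_{++}$.
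\end{proof}

We compute the dissipation for Gaussian mixtures, since this is needed in Section~\ref{sec:general}. Let $\theta=y+\xi$, where $y$ is sub-Gaussian and $\xi\sim\N(0,G)$ is independent of $y$, with $G\succ0$. Let $\Pi$ be the joint law of $(y,\theta)$ reweighted by $w(\theta)$, and let $M,S$ be the mean and covariance of $\theta$ under $\Pi$. The dynamics acts on this representation by
\[
y'=\alpha y+(1-\alpha)M,\quad G'=\alpha^2G+\tau\lambda^{-1}S,\qquad\text{or}\qquad \dot y=M-y,\quad\dot G=2(\lambda^{-1}S-G).
\]
Define
\[
\cF=\log\E\,w(\theta)+\tfrac{1-\lambda}2\log\det G=\log\E\,\e^{F(y,G)},
\]
and let $\cF'$ be the same quantity for $(y',G')$. Increments of $\cF$ are invariant under linear changes of variable, so we may assume that $G=I$ at the time considered. Write $v=\theta-M$, $p=M-y$ and $S=\lambda(I+B)$, and let $e_i>-1$ be the eigenvalues of $B$.

\begin{lemma}\label{lem:mixture}
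For $\alpha<1$, set $P=I-\alpha^2G'^{-1}=\tau(I+B)G'^{-1}$ and $T=I-\alpha G'^{-1}$. Then
\begin{equation}\label{eq:mixd}
2(\cF'-\cF)\ge\lambda\sum_{i=1}^d\psi(e_i)+\E_\Pi[p^\T Pp]+2\,\E_\Pi[v^\T Tp],
\end{equation}
where
\[
\psi(e)=\frac{\tau e(1+e)}{1+\tau e}-\log(1+\tau e)\ge\frac\tau2\Bigl(\frac{e}{1+|e|}\Bigr)^2 .
\]
For $\alpha=1$,
\begin{equation}\label{eq:mixc}
\dot\cF=\lambda\fro B^2+\E_\Pi[p^\T(I+B)p]+\E_\Pi[v^\T(I+2B)p].
\end{equation}
\end{lemma}

\begin{proof}
One step multiplies $\E\,w(\theta)$ by $\E_\Pi[g(\theta;y',G')/g(\theta;y,I)]$. We have $\theta-y=v+p$ and $\theta-y'=v+\alpha p$, so Jensen's inequality gives
\[
2(\cF'-\cF)\ge\E_\Pi\bigl[|v+p|^2-|v+\alpha p|_{G'}^2\bigr]-\lambda\log\det G'.
\]
Expanding the squares, with $\E_\Pi[vv^\T]=\lambda(I+B)$ and $G'=I+\tau B$, yields~\eqref{eq:mixd}. Differentiation in $\tau$ shows that
\[
\psi(e)=e^2\int_0^\tau\frac{1-s}{(1+se)^2}\,\dd s,
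\]
which implies the lower bound on $\psi$. In continuous time, $\dot y=p$ and $\dot G=2B$. Differentiating the Gaussian density gives $\dot\cF=\E_\Pi[\xi\cdot p+\xi^\T B\xi]-\lambda\tr B$. Substituting $\xi=v+p$ gives~\eqref{eq:mixc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diss}]
Apply Lemma~\ref{lem:mixture} with deterministic $y=m$. Then $\cF=F$ and $p=\sqrt\lambda\,b$, and the terms containing $v$ vanish because $\E_\Pi v=0$.

Let $\alpha<1$. If $\|B\|\le\frac12$, then $\psi(e_i)\ge\frac29\tau e_i^2$ and $P\succcurlyeq\frac\tau2I$. So $\cR$ decreases by at least $\frac\tau9\fro B^2+\frac\tau4|b|^2\ge\frac{2\tau}9\eps^2$. Otherwise $\psi(e_i)\ge\frac\tau{18}$ for some $i$, and $\cR$ decreases by at least $\frac\tau{36}$.

For $\alpha=1$, the rate of decrease is $\fro B^2+b^\T(I+B)b$. This is at least $\frac12\eps^2$ if $\|B\|\le\frac12$, and at least $\frac14$ otherwise.
\end{proof}

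\begin{proof}[Proof of Lemma~\ref{lem:var}]
(i) We use \cite[Theorem~1.3]{Klartag}: the Poincar\'e constant of a $\gamma$-uniformly log-concave measure is at most $(\|\Cov\|/\gamma)^{1/2}$. Here it is therefore at most $\gamma^{-1/2}$.

Replacing $z$ by $(z+\sqrt\eta\,\chi)/\sqrt{1+\eta}$, with $\chi$ an independent standard Gaussian, preserves the hypotheses. Letting $\eta\to0$ at the end, we may thus assume that $V$ is finite and smooth. Let $\mathcal L=\Delta-\nabla V\cdot\nabla$. The functions $\mathcal L\varphi$ with $\varphi\in C_c^\infty(\R^d)$ are dense among the centered functions in $L^2(\e^{-V})$; see~\cite{CFM}. Fix such a $\varphi$ and set
\[
\sigma^2=\E(\mathcal L\varphi)^2,\qquad \omega=\E\nabla\varphi,\qquad \nu^2=\E|\nabla\varphi-\omega|^2.
\]
Integration by parts gives $\omega=-\E[z\,\mathcal L\varphi]$, so $|\omega|\le\sigma$ because $\Cov z\preccurlyeq I$. Bochner's formula and the Poincar\'e inequality for each $\partial_i\varphi$ give
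\[
\sigma^2=\E\fro{\hess\varphi}^2+\E[\nabla\varphi^\T\hess V\,\nabla\varphi]\ge(\sqrt\gamma+\gamma)\nu^2+\gamma|\omega|^2.
\]
Since $2\gamma\le\sqrt\gamma+\gamma$, these two inequalities imply
\[
|\omega|^2+2\nu^2\le\Bigl(1-\frac{2\gamma}{\sqrt\gamma+\gamma}\Bigr)|\omega|^2+\frac{2\sigma^2}{\sqrt\gamma+\gamma}
\le\Bigl(1+\frac{2(1-\gamma)}{\sqrt\gamma+\gamma}\Bigr)\sigma^2=\frac{2\sqrt\gamma-\gamma}{\gamma}\,\sigma^2 .
\]
As $z$ is centered and $\E|Az|^2\le\fro A^2$, we also have
\[
-\E[q_h\,\mathcal L\varphi]=b\cdot\omega+\E[Az\cdot(\nabla\varphi-\omega)]\le|b||\omega|+\fro A\,\nu\le\|h\|\sqrt{|\omega|^2+2\nu^2}.
\]
The claim follows by taking the supremum over $\varphi$ with $\sigma=1$.

(ii) By \cite[Theorem~1.2]{Letwin}, $\Var(z^\T Az)\le8\fro A^2$ for isotropic log-concave $z$ and symmetric $A$. The standard deviation of $q_h(z)$ is therefore at most $|b|+\sqrt2\fro A\le\sqrt5\,\|h\|$.
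\end{proof}

\subsection{From Local Stability to Global Convergence}

Theorems~\ref{thm:main} and~\ref{thm:nonconvex} will both be deduced from the following condition, for some $\kappa\in(0,1)$:
\begin{equation}\label{eq:stable}
\lambda\|\cK(x)\|\le\kappa\qquad\text{at every fixed point $x$ of $\Phi$.}
\end{equation}

\begin{proposition}\label{prop:global}
Suppose that~\eqref{eq:stable} holds. Then $\Phi$ has exactly one fixed point $x_\infty$, and it maximizes $F$. Let $(x_n)$ stay in a compact subset of $\cX$ and satisfy
\begin{equation}\label{eq:perturbed}
x_{n+1}=x_n+\Lambda(\Phi(x_n)-x_n)+\mathcal O(\eta_n),\qquad\eta_n\to0.
\end{equation}
Then $x_n\to x_\infty$. If $\eta_n=\mathcal O(\alpha^n)$, then $x_n-x_\infty=\mathcal O(r^n)$ with $r=\alpha+(1-\alpha)\kappa$. The same holds in continuous time, with $\e^{-t}$ and $\e^{-(1-\kappa)t}$ in place of $\alpha^n$ and $r^n$.
\end{proposition}

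\begin{proof}
\emph{Local stability.} By~\eqref{eq:deriv}, the linearization of~\eqref{eq:gauss} at a fixed point is $h\mapsto h-\Lambda(I-\lambda\cK)h$, respectively $\dot h=-\Lambda(I-\lambda\cK)h$. The operator $\Lambda(I-\lambda\cK)$ is conjugate, through $\Lambda^{1/2}$, to the self-adjoint operator $\mathcal A=\Lambda^{1/2}(I-\lambda\cK)\Lambda^{1/2}$, and
\[
(1-\kappa)\Lambda\preccurlyeq\mathcal A\preccurlyeq\Lambda.
\]
For $\alpha<1$ we have $(1-\alpha)I\preccurlyeq\Lambda\preccurlyeq I$, so $0\preccurlyeq I-\mathcal A\preccurlyeq rI$. For $\alpha=1$ we have $\mathcal A\succcurlyeq(1-\kappa)I$. In the norm $\|\Lambda^{-1/2}h\|$, the linearized dynamics thus contracts by the factor $r$, respectively at rate $1-\kappa$. Every fixed point is therefore asymptotically stable.

\emph{Uniqueness.} By Lemmas~\ref{lem:diss} and~\ref{lem:coercive}, every solution of~\eqref{eq:gauss} stays in a compact set, and its residual tends to zero along a sequence of times. It therefore accumulates at a fixed point, and by asymptotic stability it converges to that point. The basins of attraction are open and disjoint, and they cover the connected set $\cX$. Hence there is exactly one fixed point $x_\infty$. It maximizes $F$, because $F$ is nondecreasing along solutions.

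\emph{Perturbed solutions.} An asymptotically stable fixed point attracts compact subsets of its basin uniformly. Given a neighborhood of $x_\infty$, there is thus $N$ such that $N$ steps of~\eqref{eq:gauss} map every $x_n$ into that neighborhood. For this fixed $N$, the result of these steps differs from $x_{n+N}$ by $o(1)$ as $n\to\infty$. Hence $x_n\to x_\infty$.

Let $s_n$ be the distance from $x_n$ to $x_\infty$ in the norm above. If $\eta_n=\mathcal O(\alpha^n)$, then
\[
s_{n+1}\le(r+Ks_n)s_n+K\alpha^n .
\]
Since $s_n\to0$ and $\alpha<r<1$, the sequence $s_n$ decays geometrically. Then $\prod_n(1+Ks_n/r)$ is finite, and the same inequality gives $s_n=\mathcal O(r^n)$. In continuous time, the comparison over a fixed time window follows from Gr\"onwall's inequality, and the last step uses $\dot s\le-(1-\kappa-Ks)s+K\e^{-t}$.
\end{proof}

\subsection{General Initial Laws}\label{sec:general}

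We now use the representation~\eqref{eq:rep}, with $Z_n=\int w\,\dd\rho_n$. The difficulty is to exclude that $G_n$ collapses as fast as the non-Gaussian part $\alpha^n\theta_0$ disappears.

\begin{proposition}[No collapse]\label{prop:compact}
Let $\alpha\in(0,1]$ and let $\rho_0$ be non-degenerate. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\rho_0$ is sub-Gaussian;
\item[(b)] Assumption~\ref{ass:quad} holds, and either $f$ is convex or $\beta\ge8u/\ell$.
\end{enumerate}
Then, from time $1$ on, $(a_n,G_n)$ stays in a compact subset of $\cX$ and $Z_n$ is bounded away from zero. The same holds in continuous time.
\end{proposition}

\begin{proof}[Proof in case (a)]
Let $\alpha<1$. For $n\ge1$, let $\cF_n$ and $\Pi$ be as in Lemma~\ref{lem:mixture} for the pair $(y_n,G_n)$, and set
\[
\Gamma_n=1+F_*-\cF_n\ge1,\qquad U_n=\E_\Pi|\theta_0|^2,\qquad Q_n=\alpha^{2n}G_n^{-1},\qquad J_n=\tr Q_n-\tr Q_{n+1}.
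\]
Under $\Pi$, the law of $\theta_0$ has density $\e^{F(y_n,G_n)-\cF_n}\le\e^{\Gamma_n}$ with respect to $\rho_0$. By Jensen's inequality, $\e^{cU_n}\le\e^{\Gamma_n}\int\e^{c|\theta|^2}\dd\rho_0$, and so
\begin{equation}\label{eq:U}
U_n\le K\Gamma_n.
\end{equation}

We apply Lemma~\ref{lem:mixture} after multiplying all vectors by $G_n^{-1/2}$; the symbols $S,G',P,T,v,p$ refer to these coordinates. Then $p$ equals $-Q_n^{1/2}\theta_0$ plus a constant, and $Q_{n+1}=Q_n^{1/2}(I-P)Q_n^{1/2}$. In particular,
\[
J_n=\tr(Q_nP)\ge0,\qquad\sum_{n\ge1}J_n\le\tr Q_1 .
\]
The matrices $S,G',P,T$ commute, $\|T\|\le1/\alpha$, and $S=\lambda\tau^{-1}G'P$. Hence $TST\preccurlyeq K\|G'\|P$. Using $\E_\Pi v=0$ and the Cauchy--Schwarz inequality, we obtain
\[
\bigl|\E_\Pi[v^\T Tp]\bigr|\le\sqrt{U_n\tr(Q_nTST)}\le K\sqrt{U_nJ_n\|G'\|}.
\]
Let $\Psi=\sum_i\psi(e_i)$. Since $\psi\ge0$ and $\psi(e)\sim e$ as $e\to\infty$, we have $\|G'\|\le K(1+\Psi)$. By~\eqref{eq:mixd} and Young's inequality,
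\[
2(\cF_{n+1}-\cF_n)\ge\lambda\Psi-K\sqrt{U_nJ_n}\,(1+\sqrt\Psi)\ge-K\bigl(\sqrt{U_nJ_n}+U_nJ_n\bigr).
\]
Together with~\eqref{eq:U}, this gives $\sqrt{\Gamma_{n+1}}\le(1+KJ_n)\sqrt{\Gamma_n}+K\sqrt{J_n}$. As $(J_n)$ is summable,
\begin{equation}\label{eq:Gamma}
\sqrt{\Gamma_n}\le K\Bigl(1+\sum_{k=1}^{n-1}\sqrt{J_k}\Bigr).
\end{equation}

We use~\eqref{eq:Gamma} twice. First, the summability of $(J_k)$ and the Cauchy--Schwarz inequality show that the right-hand side is $o(\sqrt n)$, so $\Gamma_n=o(n)$. The bound~\eqref{eq:coercive} is uniform in $m$, so it applies to $\cF_n$ and gives
\[
\|G_n\|+\|G_n^{-1}\|\le\e^{K\Gamma_n}.
\]
Therefore $J_n\le\tr Q_n\le\alpha^{2n}\e^{o(n)}$. Now $(\sqrt{J_n})$ is summable, and~\eqref{eq:Gamma} shows that $\Gamma_n$ is bounded. It follows that $G_n$ stays in a compact subset of $\mathcal S^d_{++}$ and that $Z_n\ge c$. Finally, $|M_n|\le Z_n^{-1}\sup_\theta|\theta|w(\theta)$ is bounded, and so is $a_n$ by~\eqref{eq:aG}.

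For $\alpha=1$, take $Q=\e^{-2t}G^{-1}$ and $J=-\frac{\dd}{\dd t}\tr Q$. In normalized coordinates, $J=2\lambda^{-1}\tr(QS)\ge0$. The last term of~\eqref{eq:mixc} is at most $\sqrt{UJ}\,(1+2\fro B)$ in absolute value, so again $\dot\cF\ge-K(\sqrt{UJ}+UJ)$. This gives~\eqref{eq:Gamma} with an integral in place of the sum. We conclude as before, using $\int_k^{k+1}\sqrt J\,\dd t\le(\tr Q_k)^{1/2}$.
\end{proof}

In case (b) we use the covariance bound \cite[Lemma~3.2]{CHSV}, whose proof needs only the upper bound on the Hessian: if $\hess f\preccurlyeq uI$, then
\begin{equation}\label{eq:CR}
\Cov\bigl(L_\beta\N(m,C)\bigr)\succcurlyeq(C^{-1}+\beta uI)^{-1}.
\end{equation}

\begin{proof}[Proof in case (b)]
Translate so that $\theta_*=0$. Since $0\le f$ and $\hess f\preccurlyeq uI$, we have $|\nabla f|^2\le2uf$. Let $\Pi$ be the law of $(y_n,\theta_n)$ reweighted by $w(\theta_n)$. We write the argument for $\alpha<1$.

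\emph{Lower bounds.} Under $\Pi$, the conditional law of $\theta_n$ given $y_n$ is $L_\beta\N(y_n,G_n)$. By~\eqref{eq:CR} and the law of total covariance, $G_n\succcurlyeq sI$ implies
\[
\lambda^{-1}S_n\succcurlyeq\frac{(1+\beta)s}{1+\beta us}\,I.
\]
This function of $s$ is increasing, and it exceeds $s$ on $(0,1/u)$. By~\eqref{eq:aG}, the smallest eigenvalue of $G_n$ therefore has limit inferior at least $1/u$. It suffices to consider times so large that $G_n\succcurlyeq I/(2u)$ and that $|y_n-a_n|\le1$ has unweighted probability at least $\frac12$. Put $l_n=\log(2+\tr G_n)$. For any $\bar\theta\in\R^d$, restricting the integral defining $Z_n$ to this event and to $|\theta-\bar\theta|\le1$ gives
\begin{equation}\label{eq:Zlow}
\beta\,\E_\Pi f(\theta_n)+\mathcal H_n=-\log Z_n\le\beta\max_{|\theta-\bar\theta|\le1}f(\theta)+u(|a_n-\bar\theta|+2)^2+Kl_n .
\end{equation}
Here $\mathcal H_n\ge0$ is the relative entropy of $\Pi$ with respect to the unweighted law.

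\emph{A drift inequality.} We claim that there are $\vartheta<1$ and a convex function $\phi\ge c|\cdot|^2$ such that
\begin{equation}\label{eq:drift}
\E_\Pi\phi(\theta_n)\le\vartheta\,\phi(a_n)+Kl_n .
\end{equation}
If $\beta\ge8u/\ell$, then~\eqref{eq:Zlow} with $\bar\theta=0$ gives this for $\phi=|\cdot|^2$ and $\vartheta=\frac12$.

If $f$ is convex, take $\phi=f$ and $\bar\theta=a_n$. For any $\eta>0$, the right-hand side of~\eqref{eq:Zlow} is at most $\beta(1+\eta)f(a_n)+K_\eta l_n$. It is thus enough to show that $\mathcal H_n\ge c\,\E_\Pi f(\theta_n)-K$. This follows from three estimates:
\[
\mathcal H_n\ge\tfrac14\E_\Pi|\xi_n|_{G_n}^2-\tfrac d2\log2,\qquad
\beta^2\E_\Pi|\nabla f(\theta_n)|^2\le K+4u\,\E_\Pi|\xi_n|^2_{G_n},\qquad
|\nabla f|^2\ge\tfrac\ell2f.
\]
The first is the Donsker--Varadhan inequality. For the second, let $V(\theta)=\beta f(\theta)+\frac12|\theta-y_n|^2_{G_n}$. Integration by parts conditionally on $y_n$ gives $\E_\Pi|\nabla V|^2=\E_\Pi\Delta V\le d(\beta+2)u$, and $\beta\nabla f=\nabla V-G_n^{-1}\xi_n$. The third follows from $f(\theta)\le\nabla f(\theta)\cdot\theta$ and $|\theta|^2\le2f(\theta)/\ell$. This proves~\eqref{eq:drift}.

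\emph{Conclusion.} We have $\phi(M_n)\le\E_\Pi\phi(\theta_n)$ and $\tr S_n\le K\,\E_\Pi\phi(\theta_n)$. Let $Y_n=\phi(a_n)+\eta\tr G_n$. For small $\eta>0$, \eqref{eq:aG} and~\eqref{eq:drift} give
\[
Y_{n+1}-Y_n\le(1-\alpha)\bigl[(1+K\eta)\E_\Pi\phi(\theta_n)-Y_n\bigr]\le(1-\alpha)(K-cY_n).
\]
Hence $a_n$ and $G_n$ are bounded, and $Z_n\ge c$ by~\eqref{eq:Zlow}. For $\alpha=1$ the estimates are the same, and the last one reads $\dot Y\le K-cY$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:nonconvex}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At a fixed point of $\Phi$, the vector $z$ in~\eqref{eq:res} is isotropic. Since $f$ is convex, it is also $\lambda$-uniformly log-concave. Lemma~\ref{lem:var} gives~\eqref{eq:stable}, because $2\sqrt\lambda-\lambda=1-(1-\sqrt\lambda)^2$. The statement on the steady state follows from Proposition~\ref{prop:global} and~\eqref{eq:deriv}.

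If $\alpha=0$, then $\rho_1$ is a non-degenerate Gaussian, and Proposition~\ref{prop:global} applies directly. Let $\alpha>0$, so that Proposition~\ref{prop:compact} applies, and set $\eta_n=\E\min\{1,\alpha^n|\theta_0|\}$. Then $\eta_n\to0$, and $\eta_n=\mathcal O(\alpha^n)$ if $\rho_0$ has a finite first moment. As $G_n$ stays in a compact subset of $\mathcal S_{++}^d$,
\[
\TV\bigl(\rho_n,\N(a_n,G_n)\bigr)\le K\eta_n .
\]
The functions $w$, $\theta w$ and $\theta\theta^\T w$ are bounded, and the integrals of $w$ against both measures are bounded away from zero. Hence $(M_n,\lambda^{-1}S_n)=\Phi(a_n,G_n)+\mathcal O(\eta_n)$, and~\eqref{eq:aG} takes the form~\eqref{eq:perturbed}. Proposition~\ref{prop:global} and the triangle inequality now give the claims in total variation. For $W_2$, use
\[
W_2\bigl(\rho_n,\N(a_n,G_n)\bigr)\le\alpha^n(\E|\theta_0|^2)^{1/2}.
\]
The proof for $\alpha=1$ is the same, with $\e^{-t}$ in place of $\alpha^n$.
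\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
The previous proof used convexity only to verify~\eqref{eq:stable} and the hypotheses of Proposition~\ref{prop:compact}. The latter hold for $\beta\ge8u/\ell$, which we assume. It remains to prove~\eqref{eq:stable} with $\kappa=2\lambda$ for large $\beta$. In this proof, constants do not depend on $\beta$.

Take $\theta_*=0$, and note that $H=\hess f(0)\succcurlyeq\ell I$. Let $(m,C)$ be any fixed point and let $\mu=L_\beta\N(m,C)$, which has mean $m$ and covariance $\lambda C$. By~\eqref{eq:CR}, $C^{-1}\preccurlyeq uI$. The density of $\mu$ is proportional to $\exp(-\beta f(\theta)-\frac12|\theta-m|_C^2)$, where
\[
\tfrac\ell2|\theta|^2\le f(\theta)\le\tfrac u2|\theta|^2,\qquad 0\le\tfrac12|\theta-m|_C^2\le u|\theta|^2+u|m|^2.
\]
By Jensen's inequality and a comparison of Gaussian integrals,
\[
\e^{\beta\ell|m|^2/4}\le\int\e^{\beta\ell|\theta|^2/4}\,\dd\mu\le\Bigl(\frac{2(\beta+2)u}{\beta\ell}\Bigr)^{d/2}\e^{u|m|^2}.
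\]
Hence $|m|^2\le K/\beta$. Under $\mu$, the variable $\zeta=\sqrt\beta\,\theta$ therefore has density proportional to
\[
\exp\bigl(-\beta f(\zeta/\sqrt\beta)-k_\beta(\zeta)\bigr),\qquad0\le k_\beta(\zeta)\le K(1+|\zeta|^2)/\beta .
\]
We have $\beta f(\zeta/\sqrt\beta)\ge\frac\ell2|\zeta|^2$, and $\beta f(\zeta/\sqrt\beta)\to\frac12\zeta^\T H\zeta$ pointwise. It follows that, uniformly over fixed points,
\begin{equation}\label{eq:moments}
\text{each moment of $\zeta$ under $\mu$ differs by $\mathcal O(1/\beta)$ from its value under $\pi_\beta$,}
\end{equation}
and that these moments converge to those of $\N(0,H^{-1})$. The vector $z$ in~\eqref{eq:res} is the isotropic version of $\zeta$, so its moments converge to those of $\N(0,I)$. Therefore $\cK\to I$ uniformly over fixed points, and $\|\cK\|\le2$ for large $\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

We first show that, for every $x=(m,C)\in\cX$,
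\begin{equation}\label{eq:local}
\eps(x)\le\frac\delta{15}\quad\Longrightarrow\quad\cR(x)\le\frac{2\eps(x)^2}\delta\quad\text{and}\quad\TV\bigl(\N(m,C),\rho_\infty\bigr)\le\frac{\eps(x)}\delta .
\end{equation}
To this end, follow the auxiliary flow $\dot x=\Phi(x)-x$. At a given time, normalize $x=(0,I)$ and let $h=(b,B)$, so that $(\dot m,\dot C)=(\sqrt\lambda\,b,B)$. By~\eqref{eq:deriv} and $B\succ-I$,
\begin{equation}\label{eq:aux}
-\dot\cR=\eps^2+\tfrac12b^\T Bb\ge0.
\end{equation}
The flow is thus global and stays in a compact set. Differentiating
\[
\eps^2=\lambda^{-1}|M-m|_C^2+\tfrac12\tr\bigl[(C^{-1}(\lambda^{-1}S-C))^2\bigr]
\]
with the help of~\eqref{eq:deriv} gives
\[
\frac12\frac{\dd}{\dd t}\eps^2=\lambda\bigl\langle h,\cK(b+Bb,B)\bigr\rangle-\eps^2-\frac12\bigl(b^\T Bb+\tr B^3\bigr).
\]
Suppose that $\eps\le\delta/15$, and let $s=1+\sqrt2\,\eps$. Then $\|B\|\le s-1\le\delta/10$, and $\lambda s\le1$ because $\delta\le1-\lambda$. The vector $z/\sqrt s$ satisfies the hypotheses of Lemma~\ref{lem:var}(i) with $\gamma=\lambda s$. Hence
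\[
\lambda\|\cK\|\le s\bigl(2\sqrt{\lambda s}-\lambda s\bigr)\le s^2(1-\delta).
\]
Since $\|(b+Bb,B)\|\le s\eps$, we obtain
\[
\frac12\frac{\dd}{\dd t}\eps^2\le\bigl(s^3(1-\delta)-1+(s-1)\bigr)\eps^2\le\bigl(-\delta+5(s-1)\bigr)\eps^2\le-\frac\delta2\eps^2.
\]
So $\eps(t)\le\eps(0)\e^{-\delta t/2}$, and the flow converges to the unique zero $x_\infty$ of $\eps$, where $\cR=0$. Integrating~\eqref{eq:aux}, with $\|B\|\le\frac1{10}$, gives the first bound in~\eqref{eq:local}. For the second, $\partial_t\log g(\theta;m,C)$ has mean zero and variance $\lambda|b|^2+\frac12\fro B^2\le\eps^2$ under $\N(m,C)$. The total variation distance is therefore at most $\frac12\int_0^\infty\eps\,\dd t\le\eps(0)/\delta$. This proves~\eqref{eq:local}.

By~\eqref{eq:local}, at every point either $\eps^2>\delta^2/225$ or $\eps^2\ge\delta\cR/2$. In both cases
\[
\min\{\eps^2,\tfrac18\}\ge\tfrac\delta2\min\{\cR,\tfrac\delta{120}\}.
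\]
With Lemma~\ref{lem:diss}, this proves~\eqref{eq:PL} and its continuous-time version. Consequently $\cR_{n_0}\le\delta/120$, and
\[
\cR_n\le\frac\delta{120}\,\e^{-\tau\delta(n-n_0)/9}\qquad\text{for }n\ge n_0.
\]
It remains to check that $\TV(\N(m,C),\rho_\infty)\le32\sqrt{\cR(m,C)}/\delta$ on $\cX$. This is trivial unless $\cR<\delta^2/1024$. In that case, Lemma~\ref{lem:diss} for $\alpha=0$ and $\cR\ge0$ give $\min\{\eps^2,\frac18\}\le\frac92\cR<\delta^2/225$. Thus~\eqref{eq:local} applies and gives the bound $\sqrt{9\cR/2}/\delta$. Since $32/\sqrt{120}<3$, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:laplace} and Proposition~\ref{prop:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
(i) Here constants are universal. Work in the variable $z=\Sigma^{-1/2}(\theta-m_\infty)$, in which $\mu=L_\beta\rho_\infty$ is isotropic. The probability measures $\mu_s\propto\e^{s|z|^2/2}\mu$, for $s\in[0,\lambda]$, are log-concave, and $\mu_\lambda=\pi_\beta$. Let
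\[
k(s)=\bigl(\E_{\mu_s}z,\ \E_{\mu_s}zz^\T-I\bigr),
\]
so that $k(0)=0$ and $\langle k'(s),h\rangle=\Cov_{\mu_s}(q_h,q_{(0,I)})$. As long as $\|k(s)\|\le\frac12$, the mean of $\mu_s$ has norm at most $\frac12$ and its covariance is at most $2I$. Applying Lemma~\ref{lem:var}(ii) to the isotropic image of $\mu_s$ then gives $\Var_{\mu_s}q_h\le K\|h\|^2$ for all $h$. Since $\|(0,I)\|^2=d/2$, it follows that $\|k'(s)\|\le K\sqrt d$. If $K\sqrt d\,\lambda<\frac12$, this holds on all of $[0,\lambda]$. Thus $\|k(\lambda)\|\le K\sqrt d\,\lambda$, which implies the claim.

(ii) Let $\zeta=\sqrt\beta(\theta-\theta_*)$. Near $\theta_*$,
\[
\beta f(\theta)=\tfrac12\zeta^\T H\zeta+\tfrac1{6\sqrt\beta}\,\mathrm D^3f(\theta_*)[\zeta,\zeta,\zeta]+\mathcal O(|\zeta|^4/\beta).
\]
Under either assumption, $\beta f(\theta)\ge c\min\{|\zeta|^2,\sqrt\beta|\zeta|\}$ everywhere, with $c$ independent of $\beta$. Laplace's method therefore gives, under $\pi_\beta$,
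\[
\E\zeta=-\frac1{2\sqrt\beta}H^{-1}\nabla\bigl[\tr(H^{-1}\hess f)\bigr](\theta_*)+\mathcal O(\beta^{-1}),\qquad
\Cov\zeta=H^{-1}+\mathcal O(\beta^{-1}).
\]
The cubic term does not contribute to the covariance at order $\beta^{-1/2}$ because it is odd. By part~(i) under Assumption~\ref{ass:convex}, and by~\eqref{eq:moments} under Assumption~\ref{ass:quad}, the same expansions hold under $L_\beta\rho_\infty$. Under that measure, $\zeta$ has mean $\sqrt\beta(m_\infty-\theta_*)$ and covariance $\beta\lambda C_\infty$. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The bound $\kappa_f\le\kappa$ was proved above, and testing $\cK$ on a linear function gives $\kappa_f\ge\lambda$. It remains to bound $\kappa^*$ from below.

Suppose that $z$ is isotropic and $\gamma$-uniformly log-concave for some $\gamma>\lambda$, with density $\e^{-V}$. Then $f=(V-\frac\lambda2|\cdot|^2)/\beta$ satisfies Assumption~\ref{ass:convex}, and $L_\beta\N(0,\lambda^{-1}I)$ is the law of $z$. So $\N(0,\lambda^{-1}I)$ is the steady state, and $\kappa^*\ge\lambda\Var q_h(z)/\|h\|^2$ for every $h\ne0$.

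Fix $\eta>0$. Let $(\zeta,\chi)\in\R\times\R^N$ be a standard Gaussian vector conditioned on the convex set
\[
Y_N\le\eta\zeta,\qquad Y_N=\frac{|\chi|^2-N}{\sqrt{2N}} .
\]
As $N\to\infty$, the pair $(\zeta,Y_N)$ converges, with all moments, to a planar standard Gaussian conditioned on a half-plane whose boundary is spanned by $(1,\eta)$. Hence
\[
\Var\zeta\to s:=1-\frac2\pi\frac{\eta^2}{1+\eta^2},\qquad\Var(\zeta+\eta Y_N)\to1+\eta^2.
\]
By symmetry, $\chi$ is centered and uncorrelated with $\zeta$, and $\Cov\chi=c_NI$ with $c_N\to1$. The isotropic version $z$ of $(\zeta,\chi)$ is uniformly log-concave with constant $\min\{\Var\zeta,c_N\}$, which tends to $s$. Up to a constant, $\zeta+\eta Y_N=q_h(z)$ with $\|h\|^2=\Var\zeta+\eta^2c_N^2$. Therefore
\[
\kappa^*\ge\frac{\lambda(1+\eta^2)}{s+\eta^2}\qquad\text{whenever }s>\lambda.
\]
For $\beta\le1$ we have $\lambda>1-2/\pi$, so we can let $\eta$ increase to the value at which $s=\lambda$. For that value,
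\[
1-\kappa^*\le\frac{\eta^2(1-\lambda)}{\lambda+\eta^2}\le\frac{1-\lambda}\lambda\,\frac{\eta^2}{1+\eta^2}=\frac\pi2\frac{(1-\lambda)^2}\lambda=\frac\pi2\frac{\beta^2}{1+\beta}.\qedhere
\]
\end{proof}

\end{document}
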